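\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
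\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title[Uniqueness of stability conditions on products of curves]{An elementary proof of uniqueness for stability conditions on products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Macr\`i, Perry, Stellari, and Zhao showed that a numerical stability condition on a product of curves of positive genus can be recovered from its central charge and the phase of a point.
We give a short self-contained proof, valid in every characteristic.
A trace argument on a curve takes the place of families of t-structures, the deformation theorem, and abelian varieties.
The support property is not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By Bridgeland's deformation theorem \cite{Bri07}, a stability condition is determined locally by its central charge.
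It is much harder to compare two stability conditions which have the same central charge but are not known to be close.
For curves of positive genus this is settled by the classification in \cite{Bri07,Mac07}.
For products of such curves, Li, Macr\`i, Perry, Stellari, and Zhao \cite{LMPSZ} proved that the only further invariant is the phase of a point.
Their theorem is one of the inputs to Li's construction of stability conditions on all smooth complex projective varieties \cite{Li26}.

In this paper we derive their theorem from the definition of a stability condition, using only textbook facts about coherent sheaves and finite-dimensional algebras.

\subsection{Main results}
Fix an algebraically closed field $k$ of any characteristic.
For a smooth projective variety $X$ over $k$, a homomorphism out of $\rK_0(X)$ is \emph{numerical} if it kills every class $\beta$ such that $\chi(\alpha,\beta)=0$ for all $\alpha$.
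The result we reprove is the following.

\begin{theo}[{\cite[Theorem 1.1]{LMPSZ}}]\label{thm:main}
Let $X=C_1\times\dots\times C_n$ be a product of smooth projective curves of positive genus over $k$, and let $v\colon\rK_0(X)\to\Lambda$ be a numerical homomorphism to a free abelian group of finite rank.
For any closed point $x\in X$, the map
\[
\Stab_{(\Lambda,v)}(\Db(X))\longrightarrow\Hom_\ZZ(\Lambda,\CC)\times\RR,\qquad (Z,\cP)\longmapsto\bigl(Z,\phi_\cP(k(x))\bigr)
\]
is injective.
\end{theo}

The map is well defined and independent of $x$ because all skyscraper sheaves $k(x)$ are semistable of the same phase.
This is due to Fu, Li, and Zhao \cite{FLZ22}, and we reprove it along the way.

Our new ingredient is a statement about a single triangle, in which no stability condition appears.

\begin{theo}\label{thm:fiber}
Let $f\colon X\to C$ be a morphism from a smooth projective variety to a smooth projective curve of positive genus, and let $p\in C$ be a closed point.
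Let
\[
A\longrightarrow E\longrightarrow B\longrightarrow A[1]
\]
be a distinguished triangle in $\Db(X)$ with $\Hom(A,B)=\Hom(A,B[-1])=0$.
If $E$ is supported on $f^{-1}(p)$, then so are $A$ and $B$.
\end{theo}

In particular, every t-structure and every slicing on $\Db(X)$ restricts to the objects supported on a fiber of $f$.

\subsection{Outline of the proofs}
As in \cite{LMPSZ}, we prove Theorem~\ref{thm:main} by restricting to fibers of the projections $X\to C_i$ until we reach a point.
The difficulty lies in showing that a stability condition can be restricted at all.
In \cite{LMPSZ} this is deduced, following \cite{FLZ22}, from invariance under $\mathrm{Pic}^0(C_i)$, and the later treatments in \cite[Lemma 2.3]{Li26} and \cite[Section 2.4]{DV26} do the same.
That route requires:
\begin{itemize}
\item the construction of constant families of noetherian t-structures, and the openness of their hearts \cite{AP06,Pol07};
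\item Polishchuk's theorem that connected groups fix noetherian bounded t-structures \cite[Theorem 3.5.1]{Pol07}, with the corrected proof by Bayer given in \cite[Theorem 2.23]{LMPSZ};
\item the deformation theorem, and hence the support property, to reduce to noetherian hearts;
\item the finiteness of the support of $\mathrm{Pic}^0$-invariant objects on an abelian variety \cite[Proposition 11.8]{Pol03}.
\end{itemize}

Theorem~\ref{thm:fiber} replaces all four.
To prove it, in Section~\ref{sec:fibers}, we push the endomorphisms of $A$ forward to a coherent sheaf of algebras $\cR$ on $C$.
The vanishing of $\Hom(A,B)$ gives $H^1(C,\cR)=0$, and taking traces shows that $\cR$ must then be torsion.
The closest precedent we know is a lemma of Gorodentsev, Kuleshov, and Rudakov \cite[Lemma 7.2]{GKR04}, on which \cite{Mac07} is based: if $X=C$, $E$ is a sheaf, and $\Hom(A,B[j])=0$ for $j\leq0$, then $A$ and $B$ are sheaves.
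Related results for semiorthogonal decompositions are in \cite{Pir23}.
The use of the trace to split $H^1(\cO)$ off $\Ext^1(F,F)$ is classical; see \cite[Section 10.1]{HL10}.

The rest of the proof consists of a comparison lemma (Section~\ref{sec:prelim}), a bound on phases (Section~\ref{subsec:phases}), and the induction (Section~\ref{sec:products}).
These steps are shortened forms of arguments from \cite{Bri07,FLZ22,LMPSZ,Li26}.
We prove each in full and indicate its origin where it occurs.

\subsection{Conventions}
Varieties, including curves, are integral, and points are closed unless called generic.
For a closed subset $Y\subset X$, we write $\Db_Y(X)\subset\Db(X)$ for the full subcategory of complexes supported on $Y$, that is, acyclic on $X\setminus Y$.
The cohomology sheaves of $E$ are denoted by $\cH^j(E)$.
Functors applied to complexes are derived.
Algebras are associative and unital, but need not be commutative.

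\section{Preliminaries on stability conditions}\label{sec:prelim}

In this section $\cD$ is a triangulated category.
We fix notation and then prove the one lemma needed to compare stability conditions.

\subsection{Stability conditions}
A \emph{slicing} $\cP$ of $\cD$ consists of full additive subcategories $\cP(\phi)$, for $\phi\in\RR$, such that $\cP(\phi+1)=\cP(\phi)[1]$, $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$, and each $E\neq0$ has a \emph{Harder--Narasimhan (HN) filtration}
\[
0=E_0\to E_1\to\dots\to E_m=E,\qquad 0\neq\mathrm{cone}(E_{j-1}\to E_j)\in\cP(\phi_j),\qquad \phi_1>\dots>\phi_m.
\]
The cones are the \emph{HN factors} of $E$, and we put $\phi^+(E)=\phi_1$ and $\phi^-(E)=\phi_m$.
If $m=1$, then $E$ is \emph{semistable} of \emph{phase} $\phi_\cP(E)=\phi_1$.
For an interval $I$, the subcategory $\cP(I)$ consists of the objects whose HN factors all have phase in $I$.
We use three immediate consequences of the axioms (see \cite[Section 3]{Bri07}):
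\begin{itemize}
\item each $\cP(I)$ is closed under extensions;
\item if $G$ and $F$ are the first and last HN factors of $E$, then the maps $G\to E$ and $E\to F$ are nonzero;
\item $\cP(\leq\phi)$ is the right orthogonal of $\cP(>\phi)$. Hence $\cP(\phi)=\cP(\geq\phi)\cap\cP(>\phi)^\perp$, and the function $\phi^-$ determines $\cP$.
\end{itemize}
We say that $\cP$ \emph{restricts} to a strictly full triangulated subcategory $\cD'$ if $\cD'$ contains the HN factors of its objects.
The categories $\cP(\phi)\cap\cD'$ then form a slicing of $\cD'$, with the same HN filtrations.

A \emph{pre-stability condition} is a pair $(Z,\cP)$ of a homomorphism $Z\colon\rK_0(\cD)\to\CC$ and a slicing, such that $Z(E)\in\RR_{>0}\,e^{i\pi\phi}$ for $0\neq E\in\cP(\phi)$.
Given $v\colon\rK_0(\cD)\to\Lambda$, the set $\Stab_{(\Lambda,v)}(\cD)$ consists of the pairs $(Z,\cP)$, with $Z\in\Hom_\ZZ(\Lambda,\CC)$, such that $(Z\circ v,\cP)$ is a pre-stability condition and $\|v(E)\|/|Z(v(E))|$ is bounded on semistable objects, for a norm on $\Lambda\otimes\RR$.
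The last condition is the \emph{support property}, which we never use.

\subsection{Comparing stability conditions}
The next lemma is a variant of \cite[Lemma 6.4]{Bri07} that allows distance exactly one; compare \cite[Lemma 2.15]{LMPSZ}.
When two slicings $\cP_1,\cP_2$ are given, we write $\phi_1^\pm,\phi_2^\pm$ for the associated functions.

\begin{lemm}\label{lem:compare}
Let $(Z,\cP_1)$ and $(Z,\cP_2)$ be pre-stability conditions on $\cD$ with the same central charge.
If $|\phi_1^-(E)-\phi_2^-(E)|\leq1$ for all $E\neq0$, then $\cP_1=\cP_2$.
\end{lemm}

\begin{proof}
Suppose not.
After possibly exchanging the slicings, there is an object $E$ with $\psi\coloneqq\phi_2^-(E)<\phi_1^-(E)$.
Its last HN factor $F$ for $\cP_2$ sits in a triangle
\[
E'\to E\to F\to E'[1],\qquad 0\neq F\in\cP_2(\psi),\qquad E'\in\cP_2(>\psi)\subset\cP_1(>\psi-1).
\]
Both $E$ and $E'[1]$ lie in $\cP_1(>\psi)$, hence so does $F$.
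Let $G$ be the first HN factor of $F$ for $\cP_1$.
Since $\Hom(G,F)\neq0$, we have $\phi_2^-(G)\leq\psi$, and so $\phi_1^+(F)=\phi_1^-(G)\leq\psi+1$.
Thus $F\in\cP_1((\psi,\psi+1])$.
It follows that $e^{-i\pi\psi}Z(F)$ is a nonempty sum of nonzero numbers with argument in $(0,\pi]$, so it is not a positive real number.
This contradicts $0\neq F\in\cP_2(\psi)$.
\end{proof}

\section{Restricting slicings to fibers over curves}\label{sec:fibers}

Here we prove Theorem~\ref{thm:fiber} and draw two consequences for slicings.
In the whole section, $C$ is a smooth projective curve of positive genus and $f\colon X\to C$ is a morphism from a smooth projective variety.

\subsection{Proof of Theorem~\ref{thm:fiber}}
On coherent sheaves on $C$, the functor $H^1$ is right exact and kills torsion sheaves.
Therefore:
\begin{equation}\label{eq:H1}
\text{if $\cF\to\cG$ is generically surjective and $H^1(C,\cF)=0$, then $H^1(C,\cG)=0$.}
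\end{equation}
The hypothesis on the genus enters the paper only through the following lemma.

\begin{lemm}\label{lem:algebra}
A coherent sheaf of $\cO_C$-algebras $\cR$ with $H^1(C,\cR)=0$ is a torsion sheaf.
\end{lemm}

\begin{proof}
Otherwise the generic stalk of $\cR$ is a nonzero finite-dimensional algebra over the function field $k(C)$, and so has a simple quotient algebra $S$.
The center $L$ of $S$ is a finite field extension of $k(C)$.
Let $\pi\colon C'\to C$ be the normalization of $C$ in $L$.
Recall that the reduced trace $\Trd\colon S\to L$ is an $L$-linear map which becomes the matrix trace under an isomorphism $S\otimes_L\overline L\cong\mathrm{M}_d(\overline L)$ \cite[Section 2.6]{GS06}.
In particular, it is surjective.

Let $V\subset C$ be a nonempty affine open subset and let $r\in\cR(V)$.
As $\cR(V)$ is a finite $\cO_C(V)$-module, $r$ satisfies a monic equation over $\cO_C(V)$.
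So do the eigenvalues of its image in $\mathrm{M}_d(\overline L)$.
Their sum $\Trd(r)\in L$ is therefore integral over $\cO_C(V)$, that is, it lies in $\cO_{C'}(\pi^{-1}V)$.
We obtain a generically surjective $\cO_C$-linear map
\[
\Trd\colon\cR\longrightarrow\pi_*\cO_{C'}.
\]
By \eqref{eq:H1}, $H^1(C',\cO_{C'})=0$, so $C'\cong\PP^1$.
L\"uroth's theorem now gives $C\cong\PP^1$, a contradiction.
\end{proof}

\begin{rema}
In characteristic $0$ the ordinary trace suffices: if $\rk\cR>0$, then the trace of left multiplication on $\cR/\text{torsion}$, divided by $\rk\cR$, splits the unit $\cO_C\to\cR$.
\end{rema}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
For $M,N\in\Db(X)$, consider the coherent sheaves
\[
\cE^j(M,N)\coloneqq\cH^j\bigl(f_*\mathscr{H}\!om(M,N)\bigr)
\]
on $C$.
The sections of $\cE^j(M,N)$ over an affine open subset $V$ are the morphisms $M\to N[j]$ in $\Db(f^{-1}V)$.
As $C$ is a curve, the hypercohomology spectral sequence reduces to exact sequences
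\begin{equation}\label{eq:leray}
0\to H^1(C,\cE^{j-1}(M,N))\to\Hom(M,N[j])\to H^0(C,\cE^j(M,N))\to0.
\end{equation}
Put $\cR\coloneqq\cE^0(A,A)$, which is a sheaf of $\cO_C$-algebras under composition, and $\cI\coloneqq\cE^{-1}(A,B)$.
By \eqref{eq:leray} for $j=0$ and $j=-1$, our hypotheses give
\[
H^1(C,\cI)=0\qquad\text{and}\qquad H^0(C,\cI)=0.
\]

Since $E$ vanishes over the affine open subset $U=C\setminus\{p\}$, the morphism $B[-1]\to A$ is an isomorphism over $U$.
Hence so is the induced map $\cI\to\cR$.
By \eqref{eq:H1} we get $H^1(C,\cR)=0$, so $\cR$ is torsion by Lemma~\ref{lem:algebra}.
Then $\cI$ is a torsion sheaf without global sections, so $\cI=0$ and $\cR(U)=\cI(U)=0$.
Thus the identity of $A|_{f^{-1}U}$ is zero.
This means that $A$, and with it $B$, vanishes on $f^{-1}U$.
\end{proof}

\subsection{Harder--Narasimhan factors on a fiber}\label{subsec:phases}

\begin{coro}\label{cor:restrict}
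Every slicing $\cP$ of $\Db(X)$ restricts to $\Db_{f^{-1}(p)}(X)$, for every $p\in C$.
\end{coro}

\begin{proof}
Let $E$ be supported on $f^{-1}(p)$.
Each step of its HN filtration gives a triangle $E_j\to E\to B_j$ with $E_j\in\cP(\geq\phi_j)$ and $B_j\in\cP(<\phi_j)$.
By Theorem~\ref{thm:fiber} all the $E_j$ are supported on $f^{-1}(p)$, and hence so are the HN factors.
\end{proof}

Assume now that $f$ is surjective, so that $H=f^*(p)$ is an effective Cartier divisor.
For $F\in\Db(X)$, the object $F_p\coloneqq F\otimes\cO_H$ is supported on $\Supp(F)\cap H$ and fits in a triangle
\begin{equation}\label{eq:divisor}
F(-H)\longrightarrow F\longrightarrow F_p\longrightarrow F(-H)[1].
\end{equation}
The second part of the next lemma corresponds to \cite[Lemma 3.7]{LMPSZ}.
We prove it by the argument of \cite[Lemma 2.3]{Li26}.

\begin{lemm}\label{lem:cut}
Let $F\in\Db(X)$ and let $\cP$ be a slicing of $\Db(X)$.
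\begin{enumerate}
\item\label{cut1} If the support of $\cH^j(F)$ meets $H$, then $\cH^j(F)\to\cH^j(F_p)$ is nonzero.
\item\label{cut2} If $F\in\cP(\psi)$, then $F_p\in\cP([\psi,\psi+1])$.
\end{enumerate}
\end{lemm}

\begin{proof}
\eqref{cut1} The image of this map is the cokernel of $\cH^j(F)(-H)\to\cH^j(F)$, which is nonzero by Nakayama's lemma.

\eqref{cut2} Let $G$ be an HN factor of $F_p$.
It is supported on $H$ by Corollary~\ref{cor:restrict}, and $\cO_X(H)=f^*\cO_C(p)$ is trivial on a neighborhood of $H$, so $G(H)\cong G$.
Thus \eqref{eq:divisor} yields exact sequences
\begin{gather*}
\Hom(G,F)\to\Hom(G,F_p)\to\Hom(G,F[1]),\\
\Hom(F[1],G)\to\Hom(F_p,G)\to\Hom(F,G).
\end{gather*}
If $G$ is the first factor, then $\Hom(G,F_p)\neq0$, which forces $\phi_\cP(G)\leq\psi+1$.
If $G$ is the last factor, then $\Hom(F_p,G)\neq0$, which forces $\phi_\cP(G)\geq\psi$.
\end{proof}

\section{Products of curves}\label{sec:products}

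From now on $X=C_1\times\dots\times C_n$ is as in Theorem~\ref{thm:main}, with projections $f_i\colon X\to C_i$.
A \emph{face} of $X$ is a subvariety $Y=Y_1\times\dots\times Y_n$ in which each $Y_i$ is either $C_i$ or a point.
A face other than $X$ is an intersection of fibers of the $f_i$.
By Corollary~\ref{cor:restrict}, every slicing of $\Db(X)$ therefore restricts to $\Db_Y(X)$ for every face $Y$.
We first treat the faces of dimension zero, and then argue by induction.

\subsection{Objects supported at a point}
Parts \eqref{pt1} and \eqref{pt3} of the following lemma recover what we need of \cite[Theorem 1.1]{FLZ22}, and part \eqref{pt2} corresponds to \cite[Lemma 3.9]{LMPSZ}.
The proof of \eqref{pt1} adapts an argument of Bayer \cite[Lemma 2.14]{FLZ22}.

\begin{lemm}\label{lem:point}
Let $(Z,\cP)$ be a pre-stability condition on $\Db(X)$ and let $x\in X$.
\begin{enumerate}
\item\label{pt1} The sheaf $k(x)$ is semistable.
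\item\label{pt2} The restriction of $\cP$ to $\Db_x(X)$ depends only on $\phi_\cP(k(x))$.
\item\label{pt3} If $Z$ is numerical, then $\phi_\cP(k(x))$ does not depend on $x$.
\end{enumerate}
\end{lemm}

\begin{proof}
\eqref{pt1} Let $G$ and $F$ be the first and last HN factors of $k(x)$; both are supported at $x$.
Let $a$ be maximal with $\cH^a(G)\neq0$, and let $b$ be minimal with $\cH^b(F)\neq0$.
The maps $G\to k(x)$ and $k(x)\to F$ are nonzero, so $b\leq0\leq a$.
Any nonzero coherent sheaf supported at $x$ has $k(x)$ both as a quotient and as a subsheaf, whence
\[
\Hom(G[a],F[b])=\Hom(\cH^a(G),\cH^b(F))\neq0.
\]
Therefore $\phi_\cP(G)\leq\phi_\cP(F)+b-a\leq\phi_\cP(F)$, and $k(x)$ has only one HN factor.

\eqref{pt2} For $E\in\Db_x(X)$, each $\cH^j(E)$ is an iterated extension of copies of $k(x)$, so $\cH^j(E)[-j]\in\cP(\phi_\cP(k(x))-j)$.
The standard truncations of $E$ thus give its HN filtration, with phases determined by $\phi_\cP(k(x))$.

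\eqref{pt3} Any two points are joined by a chain of one-dimensional faces, so it is enough to let $x$ vary in one such face $Y$, say with $Y_i=C_i$.
The HN factors of $\cO_Y$ are supported on $Y$, and at least one of them, say $F\in\cP(\psi)$, is nonzero at the generic point of $Y$.
Fix $j$ with $\Supp\cH^j(F)=Y$.
For $x\in Y$, apply Lemma~\ref{lem:cut} to $f_i$ and $p=f_i(x)$.
The object $F_p$ is supported at $x$, has $\cH^j(F_p)\neq0$, and lies in $\cP([\psi,\psi+1])$.
By the description of its HN factors in \eqref{pt2},
\[
\phi_\cP(k(x))-j\in[\psi,\psi+1]\qquad\text{for all }x\in Y.
\]
On the other hand, $Z(k(x))$ is independent of $x$, because $\chi(\alpha,k(x))=\rk\alpha$ for all $\alpha\in\rK_0(X)$.
The phases $\phi_\cP(k(x))$ for $x\in Y$ thus differ by even integers and lie in an interval of length one, so they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
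Theorem~\ref{thm:main} follows by applying the next result to the central charge $Z\circ v$.
Since no lattice appears in it, the result also contains \cite[Theorem 3.11]{LMPSZ}, which compares stability conditions for two different pairs $(\Lambda,v)$.

\begin{theo}\label{thm:precise}
Let $(Z,\cP_1)$ and $(Z,\cP_2)$ be pre-stability conditions on $\Db(X)$ with the same numerical central charge $Z\colon\rK_0(X)\to\CC$.
If $\phi_{\cP_1}(k(x))=\phi_{\cP_2}(k(x))$ for one point $x\in X$, then $\cP_1=\cP_2$.
\end{theo}

\begin{proof}
We show by induction on $\dim Y$ that $\cP_1$ and $\cP_2$ have the same restriction to $\Db_Y(X)$ for every face $Y$.
The case $Y=X$ is the theorem, and the case $\dim Y=0$ follows from Lemma~\ref{lem:point}.

Let $\dim Y>0$ and choose $i$ with $Y_i=C_i$.
Given $0\neq E\in\Db_Y(X)$, put $\psi=\phi_2^-(E)$.
The last HN factor $F$ of $E$ for $\cP_2$ lies in $\Db_Y(X)$ and sits in a triangle
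\[
E'\to E\to F\to E'[1],\qquad 0\neq F\in\cP_2(\psi),\qquad E'\in\cP_2(>\psi).
\]
Choose a point $p\in f_i(\Supp F)$.
By Lemma~\ref{lem:cut} applied to $f_i$, the map $F\to F_p$ is nonzero and $F_p\in\cP_2(\leq\psi+1)$.
The latter gives $\Hom(E'[1],F_p)=0$, so the composition $E\to F\to F_p$ is nonzero as well.

Now $F_p$ is supported on the smaller face $Y\cap f_i^{-1}(p)$, so by induction it also lies in $\cP_1(\leq\psi+1)$.
As it receives a nonzero map from $E$, we conclude that
\[
\phi_1^-(E)\leq\psi+1=\phi_2^-(E)+1.
\]
The same inequality holds with the two slicings exchanged.
Lemma~\ref{lem:compare}, applied to $\Db_Y(X)$ with the central charge $\rK_0(\Db_Y(X))\to\rK_0(X)\xrightarrow{Z}\CC$, shows that the two restrictions agree.
\end{proof}

\end{document}
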